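# A short proof that pairwise proportional ranking compression is impossible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Liu, Micha, Ng and Suksompong proved that for all $k\ge2$ and $n\ge k+2$, some profile of $n$ rankings cannot be compressed into $k$ rankings in a pairwise proportional way. We give a half-page proof from first principles. It yields a stronger statement: on one explicit profile, any $k$ rankings that respect unanimity all disagree with at least $n-k$ voters on the same pair of candidates. We also give a short proof of the same authors' theorem on single-peaked profiles, and we answer their question on additive relaxations.

## 1. Introduction

A *profile* is a list of $n$ strict rankings of a finite set of candidates, one for each voter. An *output* is a list $\sigma_1,\dots,\sigma_k$ of strict rankings of the same candidates. The output rankings may repeat and need not occur in the profile. Write $[k]=\{1,\dots,k\}$.

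An output is **pairwise proportional** if the following holds for all $t\in[k]$ and all candidates $a,b$:

> If at least $tn/k$ voters prefer $a$ to $b$, then at least $t$ output rankings put $a$ above $b$.

### What was known

Halpern, Liu, Micha, Ng and Suksompong [1] introduced this model. Using Hall's theorem and flow integrality, they showed that two other proportionality axioms can always be satisfied. Our subject is their central result, the following impossibility theorem.

**Theorem 1** ([1, Theorem 3]). *For every $k\ge2$ and $n\ge k+2$, there is a profile of $n$ rankings for which no output of $k$ rankings is pairwise proportional.*

They also observe that this range of $n$ and $k$ is best possible. The only earlier proof I know is theirs [1, Appendix D]. It has five steps:

1. Define a four-parameter family of weighted constraint graphs.
2. Bound the number of cycles of such a graph that one ranking can "touch".
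3. Choose a quota $t$ by cases on $\gcd(k,n)$, using a modular inverse.
4. Combine rounding estimates with an averaging argument to find a violated constraint.
5. Construct $n$ rankings and verify that they generate the graph.

### What is new

Say that a ranking **respects unanimity** if it puts $a$ above $b$ whenever all voters do. We prove the following strengthening of Theorem 1.

**Theorem 2.** *Let $n>k\ge1$. There is a profile of $n$ rankings with the following property. For any rankings $\sigma_1,\dots,\sigma_k$ that respect unanimity, there are candidates $a,b$ such that at least $n-k$ voters prefer $a$ to $b$, but every $\sigma_r$ puts $b$ above $a$.*

The profile is given by one formula, and the pair $a,b$ is found greedily. The proof needs no constraint graphs, no averaging, no parameter to tune and no case distinction on $(n,k)$. To deduce Theorem 1 we use only the quotas $t=1$ and $t=k$.

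Section 2 contains the whole proof. Section 3 gives three complements, none of which is needed for it:

- Our profile has $2n^k$ candidates, whereas that of [1] has $O(n^2)$. Theorem 1 makes no claim about this number, but a short variant recovers the quadratic size (§3.1).
- The other long proof in [1], for single-peaked profiles, can be replaced by taking quantiles (§3.2).
- For $n\ge k^2$, the best possible additive relaxation of pairwise proportionality is exactly $\lfloor k/2\rfloor$. This answers a question in [1, Section 6] (§3.3).

### The idea and its sources

Take $k=1$. Arrange candidates in a cycle $a_0,b_0,a_1,b_1,\dots,a_{n-1},b_{n-1}$, with indices modulo $n$. Voter $i$ cuts the cycle between $a_i$ and $b_i$:
$$b_i\succ a_{i+1}\succ b_{i+1}\succ\dots\succ b_{i-1}\succ a_i .$$
Suppose a ranking respects unanimity, and let $a_{j+1}$ be its highest $a$-candidate. All voters prefer $b_j$ to $a_{j+1}$, so the ranking puts $b_j$ above $a_j$. Only voter $j$ agrees. Thus one output ranking can be handled at the cost of one voter. We nest this construction $k$ times, once for each output ranking.

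Alternating cycles of this kind are the building block of [1], where they are nested twice. They are also standard in the dimension theory of posets [2]. Products of Condorcet cycles have been used for lower bounds on Condorcet winning sets [3, 4]. The simplification here comes from giving each output ranking its own level.

## 2. The proof

**Proof of Theorem 2.** The voters are the residues $i\in\mathbb Z_n$. For each word $w=(w_1,\dots,w_k)\in\mathbb Z_n^k$ there are two candidates, $a_w$ and $b_w$. Voter $i$ labels both with the vector
$$(w_1-i,\ \dots,\ w_k-i)\pmod n,$$
writing the entries in $\{1,\dots,n\}$ for $a_w$ and in $\{0,\dots,n-1\}$ for $b_w$. She ranks the candidates lexicographically by label, smaller labels first. A label determines $w$, so a tie can occur only between $a_w$ and $b_w$. She breaks it in favour of $a_w$.

This profile has two properties.

**(A)** *If $i$ is not a letter of $w$, then voter $i$ prefers $a_w$ to $b_w$.*

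Indeed, no entry is $0$ modulo $n$, so the two labels are equal.

**(B)** *If $v$ and $w$ agree before position $r$, and $v_r=w_r+1$, then every voter prefers $b_w$ to $a_v$.*

Indeed, at each position before $r$, the two entries are either equal, or are $0$ for $b_w$ and $n$ for $a_v$. At position $r$, if $b_w$ has entry $j\in\{0,\dots,n-1\}$, then $a_v$ has entry $j+1$. So $b_w$ has the smaller label.

Now let $\sigma_1,\dots,\sigma_k$ respect unanimity. We choose a word $w$ one letter at a time. At step $r$, consider the candidates $a_v$ for which $v$ begins with $w_1,\dots,w_{r-1}$. Let $c_r=a_v$ be the one that $\sigma_r$ ranks highest, and set $w_r=v_r-1$.

Consider the finished word $w$ and any $r\in[k]$. By (B), $\sigma_r$ puts $b_w$ above $c_r$. By the choice of $c_r$, it ranks $c_r$ at least as high as $a_w$. Hence every $\sigma_r$ puts $b_w$ above $a_w$. But $w$ has at most $k$ distinct letters, so by (A) at least $n-k$ voters prefer $a_w$ to $b_w$. ∎

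**Proof of Theorem 1.** Since $k\ge2$ and $n\ge k+2$,
$$n(k-1)\ge(k+2)(k-1)\ge k^2,\qquad\text{that is,}\qquad n-k\ge n/k. \tag{1}$$
Suppose the profile of Theorem 2 has a pairwise proportional output. The condition for $t=k$ says that every output ranking respects unanimity. Theorem 2 then gives $a,b$ such that at least $n/k$ voters prefer $a$ to $b$, while no output ranking does. This violates the condition for $t=1$. ∎

**Remark.** The number $n-k$ in Theorem 2 is optimal, as one sees by taking the $\sigma_r$ to be the rankings of $k$ distinct voters. Moreover, for positive integers, $n-k\ge n/k$ holds exactly when $k\ge2$ and $n\ge k+2$. This explains the range in Theorem 1.

## 3. Complements

### 3.1 Quadratically many candidates

Words of length two suffice for Theorem 1 if the first letter handles several output rankings at once. This variant borrows the averaging idea of [1]. The pigeonhole principle replaces the number-theoretic choice of quota.

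**Proposition 3.** *Theorem 1 holds with $2n^2$ candidates.*

**Proof.** By (1), the $k$ numbers $\lceil kd/n\rceil$ with $d\in[k]$ all lie in $[k-1]$. They are nondecreasing, so for some $d,h\in[k-1]$,
$$\lceil kd/n\rceil=\lceil k(d+1)/n\rceil=h .$$

Use the construction of Section 2 with words $(x,y)\in\mathbb Z_n^2$ and one change: write the first entry of each $a$-label in $\{d,\dots,d+n-1\}$. Suppose this profile has a pairwise proportional output.

The labels of $a_{x,y}$ and $b_{x,y}$ are equal for all but at most $d+1$ voters. So at least $n-d-1\ge(k-h)n/k$ voters prefer $a_{x,y}$ to $b_{x,y}$. Therefore, for all $x,y$,
$$\text{at most } h \text{ output rankings put } b_{x,y} \text{ above } a_{x,y}. \tag{2}$$

As in (B), all voters prefer $b_{x,y}$ to $a_{x,y+1}$. They also all prefer $b_{x,y}$ to $a_{x+e,z}$, for every $e\in[d]$ and every $z$. Indeed, if the first entry of the former is $j$, then the first entry of the latter is $j+e$ or $j+e+n$. Every output ranking follows these unanimous preferences.

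Say that an output ranking *covers* $x$ if its highest $a$-candidate has the form $a_{x+e,z}$ with $e\in[d]$. It then puts $b_{x,y}$ above $a_{x,y}$ for every $y$. Each output ranking covers $d$ residues, so some $x$ is covered by at least $\lceil kd/n\rceil=h$ of them.

Fix $h$ output rankings that cover $x$, and one further output ranking $\sigma_r$. This is possible because $h<k$. Choose $y$ so that $a_{x,y+1}$ is the highest of the candidates $a_{x,z}$, $z\in\mathbb Z_n$, in $\sigma_r$. Then $\sigma_r$ also puts $b_{x,y}$ above $a_{x,y}$, contradicting (2). ∎

### 3.2 Single-peaked profiles

Let the candidates be $1,\dots,m$. A ranking is *single-peaked* on this axis if, for every $\ell$, its top $\ell$ candidates form an interval.

Say that an output *represents* a property of rankings if, for each $t\in[k]$, whenever at least $tn/k$ input rankings have the property, at least $t$ output rankings have it. The three axioms of [1] ask the output to represent all properties of the following forms.

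- *Positional proportionality:* "$c$ is among the top $\ell$ candidates."
- *Proportionality for solid coalitions (PSC):* "the set of the top $|S|$ candidates is $S$."
- *Pairwise proportionality:* "$c$ is above $c'$."

**Theorem 4** ([1, Theorem 4]). *For every single-peaked profile and every $k\in[n]$, there is an output that satisfies all three axioms and is single-peaked on the same axis. It can be computed in polynomial time.*

The proof in [1] uses a topological sorting algorithm and six lemmas. We instead take the quantiles that [1] uses for single-crossing profiles and apply them to each coordinate of an encoding. The lattice structure that makes this work goes back to Guilbaud; see [5].

**Proof.** Encode a single-peaked ranking by $(L_1,\dots,L_m)$, where its top $\ell$ candidates are $[L_\ell,L_\ell+\ell-1]$. An integer sequence encodes such a ranking exactly when these intervals are nested and the last is $[m]$, that is, when
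$$L_m=1\qquad\text{and}\qquad L_{\ell+1}\le L_\ell\le L_{\ell+1}+1\quad(1\le\ell<m). \tag{3}$$

For $d\in[k]$, define $L_\ell(\sigma_d)$ to be the $\lceil dn/k\rceil$-th smallest of the $n$ input values of $L_\ell$. Taking the $j$-th smallest value preserves termwise inequalities and commutes with adding $1$. So (3) holds, and each $\sigma_d$ is a single-peaked ranking. The computation consists of sorting $m$ lists. If the axis is not given, it can be found in polynomial time [6].

*The output represents every property "$L_\ell\in I$", where $I$ is an interval.* To see this, suppose that at least $tn/k$ input values lie in $I$. They occupy consecutive positions $p+1,\dots,q$ of the sorted list, with $q-p\ge tn/k$. The real interval $(p,q]\subseteq(0,n]$ contains $dn/k$ for at least $t$ values $d\in[k]$. For each of these, $L_\ell(\sigma_d)\in I$.

It remains to write the three kinds of property in this form.

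- Candidate $c$ is among the top $\ell$ exactly when $c-\ell+1\le L_\ell\le c$.
- A nonempty set $S$ can be a top set only if it is an interval. In that case it is the top set exactly when $L_{|S|}=\min S$. The empty set imposes no constraint.
- Let $c<c'$ and $\ell=c'-c$. If $L_\ell\le c$, then the top $\ell$ candidates omit $c'$, and every larger top interval that contains $c'$ contains $[L_\ell,c']\ni c$. So $c$ is above $c'$. If $L_\ell>c$, then the top $\ell$ candidates omit $c$ and extend to $c'$ or beyond, so by symmetry $c'$ is above $c$. The two orders of this pair are therefore the properties $L_\ell\le c$ and $L_\ell>c$. ∎

### 3.3 The optimal additive relaxation

Say that an output has *additive error at most $\rho$* if, for all $t\in[k]$, whenever at least $tn/k$ voters prefer $a$ to $b$, at least $t-\rho$ output rankings do. Halpern et al. [1, Section 6] ask whether $\rho=1$ is always achievable. The answer is no for every $k\ge4$.

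**Corollary 5.** *Let $k\ge2$ and $n\ge k^2$. The least $\rho$ that is achievable for every profile of $n$ rankings is $\lfloor k/2\rfloor$.*

We combine Theorem 2 with a classical result. A *box* in $[N]^n$ is a product $P_1\times\dots\times P_n$ of two-element subsets of $[N]$.

**Product Ramsey Theorem** ([7]; see also [8, Section 5]). *For all positive integers $n,q,M$, there is an $N$ with the following property. For every $q$-colouring of the boxes in $[N]^n$, there are $M$-element sets $H_1,\dots,H_n\subseteq[N]$ such that all boxes in $H_1\times\dots\times H_n$ have the same colour.*

Colouring boxes by their extreme corners, as we do below, is a standard device [8, Section 5].

**Proof of Corollary 5.** *Upper bound.* We use a ranking and its reverse, as [1] does for the multiplicative relaxation. Output $\lceil k/2\rceil$ copies of one voter's ranking and $\lfloor k/2\rfloor$ copies of its reverse. A unanimous comparison appears $k-\lfloor k/2\rfloor$ times, which handles $t=k$. Every comparison appears at least $\lfloor k/2\rfloor\ge k-1-\lfloor k/2\rfloor$ times, which handles $t<k$.

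*Lower bound.* Let $\Pi$ be the profile of Section 2, which has $M=2n^k$ candidates. Take $N$ from the Product Ramsey Theorem with $q=2^k$. Form a new profile on the candidate set $[N]^n$, in which voter $i$ prefers a smaller $i$-th coordinate and breaks ties arbitrarily.

Let $\sigma_1,\dots,\sigma_k$ be an output with additive error at most $\rho$. Colour each box by the set of indices $r$ for which $\sigma_r$ puts the coordinatewise smallest corner above the coordinatewise largest. We obtain sets $H_1,\dots,H_n$ on which all boxes have the same colour $R\subseteq[k]$.

Embed $\Pi$ in $H_1\times\dots\times H_n$ as follows. If voter $i$ ranks $c$ in position $j$, the $i$-th coordinate of $c$ is the $j$-th smallest element of $H_i$. This preserves every voter's ranking. Two candidates of this copy that are compared unanimously are the extreme corners of a box. So, on this copy, the rankings indexed by $R$ respect unanimity, and the others reverse every unanimous comparison.

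If $|R|\le\lceil k/2\rceil$, take a unanimous comparison in the copy; one exists by (B). Exactly $|R|$ output rankings agree with it. Taking $t=k$ gives $\rho\ge k-|R|\ge\lfloor k/2\rfloor$.

If $|R|>\lceil k/2\rceil$, apply Theorem 2 to the rankings indexed by $R$, repeating some to obtain $k$ rankings. This gives $a,b$ such that at least $n-k\ge(k-1)n/k$ voters prefer $a$ to $b$, while at most $k-|R|$ output rankings do. Taking $t=k-1$ gives $\rho\ge|R|-1\ge\lfloor k/2\rfloor$. ∎

## References

[1] D. Halpern, X. Liu, E. Micha, Y. P. Ng and W. Suksompong. Proportionality in ranking compression. arXiv:2610.23193, 2026.

[2] W. T. Trotter. *Combinatorics and Partially Ordered Sets: Dimension Theory.* Johns Hopkins University Press, 1992.

[3] E. Elkind, J. Lang and A. Saffidine. Condorcet winning sets. *Social Choice and Welfare* 44 (2015), 493–517.

[4] M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta and K. Wang. Six candidates suffice to win a voter majority. arXiv:2411.03390, 2024.

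[5] B. Monjardet. Condorcet domains and distributive lattices. Centre d'Économie de la Sorbonne, working paper 2006.72, HAL halshs-00119141, 2006.

[6] J. Bartholdi III and M. A. Trick. Stable matching with preferences derived from a psychological model. *Operations Research Letters* 5 (1986), 165–169.

[7] R. L. Graham, B. L. Rothschild and J. H. Spencer. *Ramsey Theory*, 2nd edition. Wiley, 1990.

[8] C. Biró and S. Wan. Ramsey properties of products of chains. *Australasian Journal of Combinatorics* 84 (2022), 187–201. arXiv:2012.06507.
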